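# Time reversal of Markov processes with jumps: a weak Dirichlet decomposition without regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reversing time can destroy the semimartingale property, even for a uniformly elliptic diffusion with Hölder coefficients. We prove that the Brownian part of a nondegenerate Markov process always survives. Let $X$ be a Markov Itô semimartingale in $\mathbb R^d$, possibly with jumps, whose diffusion matrix is at almost every time invertible or zero; for $d=1$ this is no restriction. In its own filtration, the reversed process is a continuous local martingale with the same diffusion matrix plus a process with no continuous quadratic variation. It is thus a weak Dirichlet process, and a Dirichlet process when $X$ is continuous. We assume no regularity of the coefficients or densities, no uniform ellipticity and no uniqueness. The proof also gives a criterion, in terms of transition probabilities, for a Markov process to be a Dirichlet process in both directions of time.

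**Key words:** Weak Dirichlet processes; Time reversal; Calculus via regularization; Markov processes with jumps; Measurable coefficients.

**MSC 2020:** 60H05; 60J60; 60J76; 60G44

## 1. Introduction

This paper shows that the time reversal of every nondegenerate Markov Itô semimartingale is a weak Dirichlet process, however irregular its coefficients are.

Föllmer [15] introduced Dirichlet processes as sums of a martingale and a process of zero quadratic variation. In a weak Dirichlet process, the second summand need only have zero covariation with continuous local martingales; see [12, 17] for the continuous case and [10] for the first treatment of jumps. Bandini and Russo [5] built the calculus via regularization for càdlàg processes of this class. In [6] they propose it as the right generalization of semimartingales. The main evidence is its stability under nonsmooth changes of variable; see also [22, 25].

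Time reversal is another classical operation that leads out of the class of semimartingales [34]. It also enters the calculus directly. The Itô formulae for functions less regular than $C^2$ in [31], [13] and [5, Section 3] assume that the reversed process is a semimartingale.

Consider a Markov solution of $dX=b(t,X)dt+\sigma(t,X)dB$, with $a=\sigma\sigma^\top$ and marginal densities $p$. Following Nelson [29] and Anderson [4], one expects the reversed process to have diffusion matrix $a$ and drift
$$-b+p^{-1}\operatorname{div}(ap).\tag{1.1}$$
This is proved in [19, 27] for Lipschitz coefficients under conditions on $p$, in [30, 32] under Sobolev conditions, and in [16, 7] under finite entropy conditions. For jumps see [20, 9]. In all these results the reversed process is a semimartingale. This already fails for a uniformly elliptic Hölder matrix $a$ (Example 5.6).

Beyond semimartingales, forward and backward decompositions are known for processes given by a Dirichlet form or a divergence form operator [26, 23, 33]. There the form supplies a Sobolev space. A general continuous or measurable $a$ comes with no such structure, and we know of no earlier result that gives the reversed process a martingale part in this generality.

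Our main result is **Theorem 5.2**. Let $X$ be a Markov Itô semimartingale on $[0,T]$ whose diffusion matrix $c_t$ is almost everywhere invertible or zero, and let $\hat X_t=X_{(T-t)-}$. Then, in the filtration of $\hat X$,
$$\hat X=\hat X_0+\hat M+\hat A,\qquad [\hat M,\hat M]_t=\int_{T-t}^Tc_s\,ds,\qquad [\hat A,\hat A]^c=0,\tag{1.2}$$
where $\hat M$ is a continuous local martingale. The last identity holds both by regularization and along all deterministic partitions. If $c$ is invertible, $\hat M$ is an integral against a backward Brownian motion. The theorem covers every real Markov Itô semimartingale. It also covers Krylov's diffusions with measurable coefficients [24], whose law need not be unique [28].

Theorem 5.4 needs no drift, generator or form. It says that a continuous Markov process with Kolmogorov's fourth moment bound is a Dirichlet process in both directions, provided its short-time transition probabilities are Gaussian to first order in total variation. Corollary 5.5 identifies $\hat A$ as a limit of Nelson's backward drifts, which gives (1.1) a meaning for bounded measurable coefficients. Examples 5.7 and 5.8 show that (1.2) fails without the Markov property or without nondegeneracy.

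The proof has three steps.

1. We prove a local limit theorem in total variation. It combines a weak type Calderón–Zygmund estimate with positivity, a device taken from Allard [3] and De Philippis and Rindler [11]. Its consequence for two-time laws is symmetric in time.
2. We show that the functions $x\mapsto\mathbb E[f(X_s)\mid X_t=x]$, $s<t$, have approximate gradients, and that these gradients span $\mathbb R^d$ almost everywhere. The spanning property is the main point. It uses Lipschitz truncation, in the spirit of [1, 18], and a maximal inequality related to the derivatives of Airault and Föllmer [2].
3. We invert the matrix of gradients to assemble the backward Brownian motion.

Section 2 fixes notation and collects facts on quadratic variation. Sections 3 and 4 carry out the first two steps. Section 5 contains the third step, the main results and the examples. The Appendix proves a lemma on martingale increments.

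## 2. Preliminaries and related technicalities

Processes are indexed by $[0,T]$ and kept constant after $T$. We write $|\cdot|$ for the Euclidean norm of a vector or matrix and for the Lebesgue measure of a set. The total variation norm of a measure is $\|\cdot\|$, and that of its restriction to $Q$ is $\|\cdot\|_Q$. The Gaussian law with mean $x$ and covariance $a$ is $\gamma_{x,a}$.

Throughout, $X$ is an $\mathbb R^d$-valued càdlàg process with no fixed time of discontinuity, and $\hat X_t=X_{(T-t)-}$, with $X_{0-}=X_0$. The usual augmentations of their natural filtrations are $\mathbb F^X$ and $\mathbb F^{\hat X}$. Since $L^2(\sigma(X))$ is separable, outside a countable set of times each of these filtrations is continuous and equals the completed natural one.

We call $X$ **Markov** if, for each $t$, its past and future are conditionally independent given $X_t$. Then $\hat X$ is Markov too. We set
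$$\mu(dt\,dx)=\mathbb P(X_t\in dx)\,dt,$$
and fix a version $P_{t,t'}(x,\cdot)$ of the law of $X_{t'}$ given $X_t=x$ that is Borel in $(t,t',x)$. For a function $H$ on $(0,T)\times\mathbb R^d$ we write $H_t=H(t,X_t)$. The same convention applies to an indicator $1_D$.

We call $X$ an **Itô semimartingale** if it is a semimartingale, in some filtration $(\mathcal F_t)$, with characteristics $(\int b_tdt,\int c_tdt,\mathsf K_t(dx)dt)$ [21]. Its continuous martingale part is $X^c$.

### 2.1. Processes without continuous quadratic variation

As in [5], the covariation $[A,N]$ of real càdlàg processes is the limit, uniformly in probability, of
$$\frac1\varepsilon\int_0^t(A_{(s+\varepsilon)\wedge t}-A_s)(N_{(s+\varepsilon)\wedge t}-N_s)\,ds.$$
An adapted process is **weak Dirichlet** if it is a local martingale plus a process $A$ with $[A,N]=0$ for all continuous local martingales $N$. It is **special** if $A$ can be taken predictable, and **Dirichlet** if $A$ can be taken with $[A,A]=0$. For vectors these notions apply componentwise.

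For $\varepsilon>0$ and a deterministic partition $\pi=(t_i)$ of $[0,T]$, put
$$S_\varepsilon(A)=\frac1\varepsilon\int_0^T|A_{s+\varepsilon}-A_s|^2ds,\qquad S_\pi(A)=\sum_i|A_{t_{i+1}}-A_{t_i}|^2.$$

**Definition 2.1.** A càdlàg process $A$ belongs to $\mathcal Z$ if $\sum_s|\Delta A_s|^2<\infty$ a.s., and $S_\varepsilon(A)$ and $S_\pi(A)$ converge in probability to this sum as $\varepsilon$ and the mesh of $\pi$ tend to zero.

Remainders of this kind were used by Lowther [25].

**Lemma 2.2.**

(i) *$\mathcal Z$ is a vector space and contains every semimartingale with zero continuous martingale part. If $A\in\mathcal Z$ has no fixed discontinuity, then $\hat A\in\mathcal Z$.*

(ii) *If $A\in\mathcal Z$ is real, then $[A,A]=\sum_{s\le\cdot}(\Delta A_s)^2$, and $[A,N]=0$ for every continuous local martingale $N$.*

*Proof.* Let $F_n$ be finite random sets of times that increase to a set containing all the jump times involved. Split $S_\varepsilon(A)$ or $S_\pi(A)$ according to whether the time interval meets $F_n$. The first part converges pathwise to $\sum_{s\in F_n}|\Delta A_s|^2$. So a process with square summable jumps is in $\mathcal Z$ exactly when the second part vanishes in probability as we let first the mesh tend to zero and then $n\to\infty$. Minkowski's inequality gives linearity. The assertion on semimartingales is classical (see [5, Section 2] for $S_\varepsilon$). The one on $\hat A$ is a change of variable.

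For (ii), we may replace $(s+\varepsilon)\wedge t$ by $s+\varepsilon$, by [5, Proposition A.3 and Remark A.7]. By the same results, for $[A,A]$ it suffices to prove a.s. convergence for all $t$ along subsequences. This follows from the splitting above. For $[A,N]$, the intervals meeting $F_n$ contribute $o(1)$ because $N$ is continuous. The others are handled by the Cauchy–Schwarz inequality. ∎

### 2.2. Small increments

Write $U_{t,h}=U_{t+h}-U_t$. For jointly measurable families of random variables, $Z_{t,h}\approx Z'_{t,h}$ means that, for a.e. $t$,
$$\varepsilon^{-1/2}(Z_{t,\varepsilon\theta}-Z'_{t,\varepsilon\theta})\longrightarrow0\quad\text{in }\mathbb P\otimes d\theta\text{-measure on }\Omega\times(0,1).$$
This relation is preserved by sums and by multiplication by any measurable process $H_t$. It can be checked separately on the pieces of a countable partition of $\Omega\times[0,T]$.

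**Lemma 2.3.** *Let $R$ be continuous, with $\mathbb E|R_t-R_s|^4\le C|t-s|^2$ and $R_{t,h}\approx0$. Then $\mathbb ES_\varepsilon(R)\to0$ and $\mathbb ES_\pi(R)\to0$.*

*Proof.* Let $\Phi(s,t)=\mathbb E|R_t-R_s|^2\le C'|t-s|$. By uniform integrability, $\int_0^1\Phi(t,t+\varepsilon\theta)d\theta=o(\varepsilon)$ for a.e. $t$. For every $\eta\in(0,1)$,
$$\Phi(t,t+\varepsilon)\le\frac2\eta\int_{1-\eta}^1\Phi(t,t+\varepsilon\theta)\,d\theta+2C'\eta\varepsilon.$$
Hence $\Phi(t,t+\varepsilon)=o(\varepsilon)$ for a.e. $t$, and $\mathbb ES_\varepsilon(R)\to0$ by dominated convergence.

By Egorov's theorem, this estimate is uniform on a compact set $U$ with $|[0,T]\setminus U|<\eta$. Let $u_i$ be the first point of $U\cap[t_i,t_{i+1}]$, or $t_{i+1}$ if there is none. Then
$$\Phi(t_i,t_{i+1})\le2C'(u_i-t_i)+2\Phi(u_i,t_{i+1}).$$
Summing gives $\mathbb ES_\pi(R)\le2C'\eta+o(1)$. ∎

We call $L$ a **backward** local martingale if $(L_{T-t})$ is an $\mathbb F^{\hat X}$-local martingale. Its stochastic integrals $H\cdot L$ and its bracket are computed in reversed time and then read in the original time. The **bracket density** of a continuous local martingale, forward or backward, is the Lebesgue derivative of its bracket. The next lemma is proved in the Appendix.

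**Lemma 2.4.** *The following hold in either direction of time. Here $L$ is a real continuous local martingale with bracket density $\alpha$.*

(a) *$1_{\{\alpha_t=0\}}L_{t,h}\approx0$.*

(b) *$V_{t,h}\approx0$ for every semimartingale $V$ with zero continuous martingale part.*

(c) *If the bracket of $L$ is absolutely continuous and $H$ is $L$-integrable, then $(H\cdot L)_{t,h}\approx H_tL_{t,h}$.*

(d) *If the bracket of $L$ is absolutely continuous and the filtration is $\mathbb F^X$ or $\mathbb F^{\hat X}$, then for a.e. $t$ we have $e^{iL_{t,h}/\sqrt h}\to e^{-\alpha_t/2}$ weakly in $L^2(\mathbb P)$ as $h\to0$.*

## 3. A local limit theorem for Itô semimartingales

**Definition 3.1.** Let $D\subset(0,T)\times\mathbb R^d$ be Borel, and let $c$ be a Borel map from $D$ to the positive definite matrices. A Markov process $X$ is **locally Gaussian on $D$** with covariance $c$ if, for $\mu$-a.e. $(t,x)\in D$,
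$$e_\varepsilon(t,x):=\frac1\varepsilon\int_0^\varepsilon\big\|P_{t,t+h}(x,\cdot)-\gamma_{x,hc(t,x)}\big\|\,dh\xrightarrow[\varepsilon\to0]{}0.\tag{3.1}$$

We set $e_\varepsilon=2$ when $t+\varepsilon>T$. Since $e_\varepsilon\le2e_{\varepsilon'}$ for $\varepsilon\le\varepsilon'\le2\varepsilon$, it suffices to check (3.1) along $\varepsilon=2^{-j}$.

Let $g(s,y)$ be the density of $\gamma_{0,sI}$ for $s>0$, and zero for $s\le0$. We use the parabolic Calderón–Zygmund theorem [14]: the operators $u\mapsto\partial_i\partial_j(g*u)$ are of weak type $(1,1)$ on $\mathbb R^{1+d}$.

**Lemma 3.2.** *There is a nondecreasing function $\Psi$, depending only on $d$, with $\Psi(0+)=0$ and the following property. Let $m$ be a probability measure on $\Sigma=[0,1]\times\mathbb R^d$. Let $\eta$ and $\beta$ be matrix and vector valued measures on $\Sigma$ with $\|\eta\|+\|\beta\|\le\delta$. Suppose that, for all $f\in C_c^\infty([0,1)\times\mathbb R^d)$,*
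$$f(0,0)+\int(\partial_s+\tfrac12\Delta_y)f\,dm+\int\nabla^2f:d\eta+\int\nabla f\cdot d\beta=0.\tag{3.2}$$
*Then $\|m-g\,ds\,dy\|_\Sigma\le\Psi(\delta)$.*

*Proof.* For $\phi\in C_c^\infty((0,1)\times\mathbb R^d)$, take
$$f(s,y)=\iint g(u-s,w-y)\phi(u,w)\,du\,dw$$
in (3.2), which is allowed by truncation in $y$. Since $(\partial_s+\frac12\Delta_y)f=-\phi$, we get, as distributions on $(0,1)\times\mathbb R^d$,
$$m-g=\sum_{i,j}\partial_i\partial_j(g*\eta_{ij})-\sum_i\partial_i(g*\beta_i).$$
Convolve with a mollifier $\rho_\kappa$ of radius $\kappa$. Use the weak type estimate and the integrability of $\nabla g$ on $(0,2)\times\mathbb R^d$. The part of $(\kappa,1-\kappa)\times\mathbb R^d$ where $|\rho_\kappa*(m-g)|>\lambda$ then has measure at most $C\delta/\lambda$.

As $\kappa\to0$, $\rho_\kappa*m$ converges a.e. to the density $m_a$ of the absolutely continuous part of $m$. By Fatou's lemma, $|m_a-g|\le\sqrt\delta$ outside a subset of $\Sigma$ of measure at most $C\sqrt\delta$. Both measures are probabilities on $\Sigma$, so
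$$\|m-g\|_\Sigma=2\int_\Sigma(g-m_a)_+\le2\int_\Sigma g\wedge\sqrt\delta+2\sup_{F\subset\Sigma,\ |F|\le C\sqrt\delta}\int_Fg.$$
The right side tends to zero with $\delta$. ∎

**Proposition 3.3.** *Let $X$ be a Markov Itô semimartingale. Then $c_t=c(t,X_t)$ a.e. for a Borel function $c$, and $X$ is locally Gaussian on $D=\{\det c>0\}$ with covariance $c$.*

*Proof.* For a.e. $t$, $c_t$ is a.s. both the left and the right derivative of the continuous part of $[X,X]$. So it is measurable with respect to both the past and the future of $X$. By the Markov property it is conditionally independent of itself given $X_t$, hence a function of $X_t$. Conditioning on $(t,X_t)$ under $\mathbb P\otimes dt$ gives a Borel version.

Let $X^n$ be $X$ with its jumps larger than $1/n$ removed. Let $b^n$ be its drift, and let $k^n_t=\int_{|x|\le1/n}|x|^2\mathsf K_t(dx)$. For a.e. $t$, the following hold almost surely: $c_t=c(t,X_t)$, $k^n_t\downarrow0$, and $t$ is a Lebesgue point of $c$ and of all $|b^n|$ and $k^n$. Fix such a $t$, and work on the event $\{(t,X_t)\in D\}$.

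Put $\lambda=c_t^{-1/2}$, and for $s\in[0,1]$ define
$$Y_s=\varepsilon^{-1/2}\lambda\,(X^n_{t+\varepsilon s}-X^n_t),$$
$$U_s=\int_0^s\Big(|\lambda c_{t+\varepsilon u}\lambda-I|+\sqrt\varepsilon\,|\lambda b^n_{t+\varepsilon u}|+|\lambda|^2k^n_{t+\varepsilon u}\Big)du.$$
Fix $\delta>0$. Let $\tau=\inf\{s:U_s\ge\delta\}\wedge1$, and let $\tilde Y$ be $Y$ stopped at $\tau$. Its martingale part has a bounded predictable bracket. Apply Itô's formula to $f(s,\tilde Y_s)$ and condition on $X_t$. Using a countable dense set of test functions, we find that (3.2) holds a.s. with
$$m=\mathbb E\Big[\int_0^1\delta_{(s,\tilde Y_s)}ds\,\Big|X_t\Big],\qquad \beta=\mathbb E\Big[\int_0^\tau\sqrt\varepsilon\,\lambda b^n_{t+\varepsilon s}\,\delta_{(s,\tilde Y_s)}ds\,\Big|X_t\Big],$$
$$\begin{aligned}\eta=\mathbb E\Big[&\frac12\int_0^1(1_{\{s\le\tau\}}\lambda c_{t+\varepsilon s}\lambda-I)\,\delta_{(s,\tilde Y_s)}ds\\&+\sum_{s\le\tau}\Delta Y_s\Delta Y_s^\top\int_0^1(1-\theta)\,\delta_{(s,Y_{s-}+\theta\Delta Y_s)}d\theta\ \Big|\ X_t\Big].\end{aligned}$$

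Let $q_\varepsilon=\mathbb P(U_1\ge\delta\mid X_t)$. Compensating the sum over jumps gives $\|\eta\|+\|\beta\|\le\delta+\sqrt d\,q_\varepsilon$. Let $q'_\varepsilon$ be the conditional probability, given $X_t$, of a jump larger than $1/n$ in $(t,t+\varepsilon]$. Lemma 3.2 yields
$$e_\varepsilon(t,X_t)\le\Psi(\delta+\sqrt d\,q_\varepsilon)+2q_\varepsilon+2q'_\varepsilon.$$

Let $\varepsilon=2^{-j}\to0$. Then $q'_\varepsilon\to0$ and $U_1\to|\lambda|^2k^n_t$ almost surely. Hence $\limsup q_\varepsilon\le\mathbb P(|\lambda|^2k^n_t\ge\delta\mid X_t)$, which tends to zero as $n\to\infty$. Therefore $\limsup e_\varepsilon(t,X_t)\le\Psi(2\delta)$ a.s., and $\delta$ is arbitrary. ∎

## 4. About conditional expectations of locally Gaussian processes

In this section $X$ is Markov and locally Gaussian on $D$. It need not be a semimartingale.

### 4.1. A time-symmetric form of the local limit theorem

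For $z=(t,x)$ and $z'=(t',x')$, let $\varrho(z,z')=|t-t'|^{1/2}\vee|x-x'|$. Let $Q_r(z_0)$ be the open $\varrho$-ball, $Q_r=Q_r(0)$, and let $B_r$ be the Euclidean ball of $\mathbb R^d$ centred at $0$. Lebesgue measure is doubling for $\varrho$, so the differentiation theorem and the Hardy–Littlewood inequality hold. Density points and Lebesgue points refer to these balls.

Given $z_0=(t_0,x_0)$, put $\mathsf T_r(t,x)=(t_0+r^2t,x_0+rx)$. Let $\mu_r(F)=r^{-d-2}\mu(\mathsf T_rF)$. Let $P^r_{t,t'}(x,\cdot)$ be the image of $P_{t_0+r^2t,\,t_0+r^2t'}(x_0+rx,\cdot)$ under $y\mapsto(y-x_0)/r$.

**Definition 4.1.** The point $z_0$ is a **Brownian point** with parameters $(p_0,c_0)$, where $p_0>0$, if for every $R$, as $r\to0$,
$$\|\mu_r-p_0\,dz\|_{Q_R}\to0,\tag{4.1}$$
$$\int_{Q_R}dz\int_t^{R^2}\big\|P^r_{t,t'}(x,\cdot)-\gamma_{x,(t'-t)c_0}\big\|\,dt'\to0.\tag{4.2}$$

**Lemma 4.2.** *The restriction of $\mu$ to $D$ has a density $p$. For $\mu$-a.e. $z_0\in D$, $z_0$ is a Brownian point of $X$ and $(T-t_0,x_0)$ is a Brownian point of $\hat X$, both with parameters $(p(z_0),c(z_0))$.*

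*Proof.* Let $F\subset D$ be Lebesgue null, and let $I(h)=\mathbb E\int_0^{T-h}1_F(t,X_t)1_F(t+h,X_{t+h})\,dt$. Continuity of translations gives $I(h)\to\mu(F)$. On the other hand, $\varepsilon^{-1}\int_0^\varepsilon I(h)dh\le\int_Fe_\varepsilon\,d\mu\to0$. So $\mu(F)=0$.

The differentiation theorem now gives (4.1) for $\mu$-a.e. $z_0\in D$. By the theorems of Egorov and Lusin, $\mu$-a.e. $z_0\in D$ is a density point of a compact subset of $D$ on which $c$ is continuous and $e_\varepsilon\to0$ uniformly. At such a point (4.2) holds.

Define measures on $\{t<t'\}$ by
$$\Pi_r=\mu_r(dz)\,dt'\,P^r_{t,t'}(x,dx'),\qquad\Gamma=dz\,dt'\,\gamma_{x,(t'-t)c_0}(dx').$$
Given (4.1), property (4.2) for all $R$ is equivalent to
$$\|\Pi_r-p_0\Gamma\|_{Q_R\times Q_R}\to0\quad\text{for all }R.\tag{4.3}$$
To pass from (4.3) to (4.2), use $\|P-\gamma\|\le2\|P-\gamma\|_B+2\gamma(B^c)$ for probability measures, with $B$ a large ball.

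Now $\Pi_r$ is the rescaled two-time law $\mathbb P(X_t\in dx,X_{t'}\in dx')\,dt\,dt'$. Time reversal transforms it by $(t,x,t',x')\mapsto(-t',x',-t,x)$, and this map preserves $\Gamma$. So (4.1) and (4.3) pass to $\hat X$. ∎

### 4.2. Differentiability of martingale functions

In the rest of this section $Y$ is either $X$ or $\hat X$, and $\mu$ and $P_{t,t'}$ refer to $Y$. After reflecting $D$ if necessary and removing a $\mu$-null set, every point of $D$ is a Brownian point of $Y$. On $D$ we have $p>0$, so $\mu$ and Lebesgue measure have the same null sets there.

For $s\in(0,T)$ and $f\in C_c(\mathbb R^d)$, we call
$$v(t,x)=\int f(y)P_{t,s}(x,dy),\qquad0<t<s,$$
a **martingale function**, and we put $\mathcal E(v)=\mathbb Ef(Y_s)^2$.

**Lemma 4.3.** *There is a Borel function $G:(0,s)\times\mathbb R^d\to[0,\infty]$ with $\mu(G>K)\le\mathcal E(v)/K^2$ for all $K>0$ and the following property. If $G(t,x)<\infty$, then for a.e. $t'\in(t,s)$,*
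$$\begin{aligned}\int\big(v(t',y)-v(t,x)\big)P_{t,t'}(x,dy)&=0,\\ \int|v(t',y)-v(t,x)|^2P_{t,t'}(x,dy)&\le2(t'-t)\,G(t,x)^2.\end{aligned}\tag{4.4}$$

*Proof.* Let $V_t=v(t,Y_t)$ for $t<s$, and $V_t=f(Y_s)$ for $t\ge s$. This is a martingale in the natural filtration. Using the kernels, choose Borel functions $g_j$, $j\in\mathbb Z$, with
$$g_j(t,Y_t)=2^j\,\mathbb E\big[|V_{t+2^{-j}}-V_t|^2\mid Y_u,\ u\le t\big],$$
and let $G^2=\sup_jg_j$. The conditional variance increases with the lag. By Fubini's theorem, (4.4) therefore holds for $\mu$-a.e. $(t,x)$. Set $G=\infty$ on the exceptional set.

Fix $n$, and let $G_n^2=\max_{|j|\le n}g_j$. Consider the grid $u+2^{-n}\mathbb N_0$, with $0<u<2^{-n}$. Put $\tau_0=0$. Let $\sigma_i$ be the first grid time $t\in[\tau_{i-1},s)$ with $G_n(t,Y_t)>K$, if there is one. Let $\tau_i=\sigma_i+2^{-j}$, where $j\in[-n,n]$ is the least index with $g_j(\sigma_i,Y_{\sigma_i})>K^2$.

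The intervals $[\sigma_i,\tau_i)$ are disjoint and cover all grid times at which $G_n>K$. If $\nu_u$ is the number of those times, then
$$K^22^{-n}\,\mathbb E\nu_u\le K^2\,\mathbb E\sum_i(\tau_i-\sigma_i)\le\mathbb E\sum_i|V_{\tau_i}-V_{\sigma_i}|^2\le\mathcal E(v).$$
Averaging over $u$ gives $K^2\mu(G_n>K)\le\mathcal E(v)$. Let $n\to\infty$. ∎

Call a compact set $E\subset D$ **uniform** if $p$, $1/p$, $c$ and $c^{-1}$ are bounded on $E$, and if (4.1) and (4.2) with $R=2$ hold uniformly in $z_0\in E$. It is enough to check this along dyadic $r$. By Egorov's theorem, countably many uniform sets cover almost all of $D$.

**Lemma 4.4.** *Let $E$ be uniform. There are constants $C$ and $r_0$ such that, for every martingale function $v$ and every $K>0$, there is a Borel set $E_K\subset E\cap\{t<s\}$ with*
$$\big|(E\cap\{t<s\})\setminus E_K\big|\le C\,\mathcal E(v)/K^2,\tag{4.5}$$
$$|v(z_0)-v(z_1)|\le CK\varrho(z_0,z_1)\tag{4.6}$$
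*whenever $z_0,z_1\in E_K$, $\varrho(z_0,z_1)\le r_0$ and $t_0+12\varrho(z_0,z_1)^2\le s$.*

*Proof.* Put $\theta=2^{-d-6}$. Let $E_K$ consist of the Lebesgue points $z_0\in E\cap\{t<s\}$ of $v$ such that
$$\mu\big(Q_r(z_0)\cap\{G>K\}\big)\le\theta\,p(z_0)|Q_r|\quad\text{for all }r>0.$$
Lemma 4.3 and the Hardy–Littlewood inequality give (4.5).

Let $z_0\in E_K$ and $r\le2r_0$, with $t_0+3r^2\le s$. Put $\tilde v=r^{-1}v\circ\mathsf T_r$ and $\tilde G=G\circ\mathsf T_r$. If $r_0$ is small, (4.1) gives $|Q_1\cap\{\tilde G>K\}|\le2\theta|Q_1|$. Let $Q'=(2,3)\times B_1$ and
$$F=\{(z,z')\in Q_1\times Q':\ \tilde G(z)\le K,\ |\tilde v(z')-\tilde v(z)|>\ell K\}.$$
By (4.4) and Chebyshev's inequality, $F$ has measure at most $8|Q_1|/\ell^2$ for $dz\,dt'P^r_{t,t'}(x,dx')$. The Gaussian densities in (4.2) are bounded below on $Q_1\times Q'$ by some $\kappa>0$ depending only on $E$. Hence
$$\kappa|F|\le8|Q_1|/\ell^2+o(1),$$
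where $o(1)$ is the error in (4.2) and does not depend on $v$ or $K$.

Choose $\ell$ and $r_0$, depending only on $E$, so that $|F|\le\theta|Q_1||Q'|$. Some $z'\in Q'$ then has a section of $F$ of measure at most $\theta|Q_1|$. The number $m(z_0,r)=v(\mathsf T_rz')$ satisfies
$$\big|Q_r(z_0)\cap\{|v-m(z_0,r)|>\ell Kr\}\big|\le3\theta|Q_r|.\tag{4.7}$$

Let $z_1\in E_K$ with $\varrho(z_0,z_1)\le r/2$, so that $Q_{r/2}(z_1)\subset Q_r(z_0)$. Since $3\theta(2^{d+2}+1)<1$, the exceptional sets in (4.7) for $(z_0,r)$ and $(z_1,r/2)$ do not cover $Q_{r/2}(z_1)$. Therefore
$$|m(z_0,r)-m(z_1,r/2)|\le2\ell Kr.$$
By (4.7), $m(z_0,r)\to v(z_0)$ as $r\to0$. Taking $z_1=z_0$ and summing over dyadic scales gives $|v(z_0)-m(z_0,r)|\le4\ell Kr$. Finally, take $r=2\varrho(z_0,z_1)$ to obtain (4.6) with constant $16\ell$. ∎

A $\varrho$-Lipschitz function on a subset of $\mathbb R^{1+d}$ extends to the whole space with the same constant. By Rademacher's theorem, the extension $w$ has a bounded spatial gradient $\nabla_xw$ almost everywhere.

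**Proposition 4.5.** *Every martingale function $v$ has a Borel approximate gradient $\nabla v$: for a.e. $z_0\in D\cap\{t<s\}$,*
$$v_r(z):=\frac{v(\mathsf T_rz)-v(z_0)}r\longrightarrow\nabla v(z_0)\cdot x\quad\text{locally in measure on }\mathbb R^{1+d}.\tag{4.8}$$
*If $w$ is $\varrho$-Lipschitz and equals $v$ on a Borel set $F\subset D\cap\{t<s\}$, then $\nabla_xw=\nabla v$ a.e. on $F$.*

*Proof.* By Lemma 4.4, countably many such sets $F$ cover almost all of $D\cap\{t<s\}$. So it suffices to prove (4.8) a.e. on $F$, with $\nabla_xw$ in place of $\nabla v$. Almost every $z_0\in F$ is a Lebesgue point of $\nabla_xw$ and a density point of $F\cap\{G\le K\}$ for some $K$. Fix such a point, and put $\xi=\nabla_xw(z_0)$.

The functions $r^{-1}(w\circ\mathsf T_r-w(z_0))$ are equi-Lipschitz, and their spatial gradients tend to $\xi$ in $L^1_{\rm loc}$. Any subsequential limit is thus $\xi\cdot x+\kappa(t)$, with $\kappa$ continuous and $\kappa(0)=0$. Along the same subsequence, $v_r$ tends to this limit locally in measure. We must show that $\kappa=0$.

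Let $I$ and $I'$ be bounded intervals, with $I$ to the left of $I'$. Put
$$\Lambda_r=1_{I\times B_1}(z)\,1_{\{G(\mathsf T_rz)\le K\}}\,1_{I'}(t')\,dz\,dt'\,P^r_{t,t'}(x,dx').$$
By (4.2), $\Lambda_r$ converges in total variation to $\Lambda=1_{I\times B_1}(z)1_{I'}(t')\,\Gamma$. By (4.4), the functions $v_r(z')-v_r(z)$ have zero $\Lambda_r$-integral and bounded $L^2(\Lambda_r)$ norms. They also converge in $\Lambda$-measure. Truncating and passing to the limit gives
$$0=\int\big(\xi\cdot(x'-x)+\kappa(t')-\kappa(t)\big)\,d\Lambda=|B_1|\int_I\int_{I'}\big(\kappa(t')-\kappa(t)\big)\,dt'\,dt.$$
So $\kappa$ is constant, and hence zero. ∎

We set $\nabla v=0$ for $t\ge s$. The next result rules out that the gradients degenerate at infinitesimal scales.

**Proposition 4.6.** *There are countably many martingale functions $v_i$ such that the vectors $\nabla v_i(z)$ span $\mathbb R^d$ for a.e. $z\in D$.*

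*Proof.* Choose a countable family that maximizes $\int_D\dim\operatorname{span}\{\nabla v_i\}\,d\mu$; the union of a maximizing sequence does so. The gradient of any martingale function then lies a.e. in the span of the $\nabla v_i$.

Suppose this span is a proper subspace on a set of positive measure. By Lusin's theorem, there are a compact set $F$ of positive measure, contained in a uniform set $E$, and a continuous unit vector field $e$ on $F$, such that
$$e\cdot\nabla v=0\ \text{ a.e. on }F,\ \text{ for every martingale function }v.\tag{4.9}$$
Let $z_0\in F$ be a density point of $F$, and put $e_0=e(z_0)$ and $c_0=c(z_0)$.

Fix a nonzero $\psi\in C_c(B_1)$ with $0\le\psi\le1$. For $\sigma\in(50,51)$, let $v^{r,\sigma}$ be the martingale function with $s=t_0+r^2\sigma$ and $f(y)=r\psi((y-x_0)/r)$. On $Q_1$ put
$$\tilde v^{r,\sigma}(z)=r^{-1}v^{r,\sigma}(\mathsf T_rz)=\int\psi\,dP^r_{t,\sigma}(x,\cdot),\qquad u^\sigma(z)=\int\psi\,d\gamma_{x,(\sigma-t)c_0}.$$
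By (4.2) and (4.1),
$$\int_{50}^{51}\|\tilde v^{r,\sigma}-u^\sigma\|_{L^1(Q_1)}\,d\sigma\to0,\qquad\int_{50}^{51}\mathcal E(v^{r,\sigma})\,d\sigma\le Cr^{d+2}.$$
By Markov's inequality and compactness, there are a sequence $r\to0$ and numbers $\sigma_r\to\sigma\in[50,51]$ such that
$$\tilde v_r:=\tilde v^{r,\sigma_r}\to u^\sigma\ \text{ in }L^1(Q_1),\qquad\mathcal E(v^{r,\sigma_r})\le C'r^{d+2}.$$

Fix $K$, and apply Lemma 4.4 to $v^{r,\sigma_r}$. Let $F_r=Q_1\cap\mathsf T_r^{-1}(F\cap E_K)$. By (4.5),
$$|Q_1\setminus F_r|\le C''K^{-2}+o(1),$$
with $C''$ independent of $K$. Any two points of $Q_r(z_0)$ satisfy the side conditions of (4.6) when $r$ is small, because $1+12\cdot4<50$. So $\tilde v_r$ agrees on $F_r$ with a $CK$-Lipschitz function $w_r$, which we may take with values in $[0,1]$.

By Proposition 4.5 and (4.9), $\nabla_xw_r$ is orthogonal to $e\circ\mathsf T_r$ a.e. on $F_r$. Since $e$ is continuous,
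$$\int_{Q_1}|e_0\cdot\nabla_xw_r|\le CK\big(C''K^{-2}+o(1)\big).$$
For $\chi\in C_c^\infty(Q_1)$, replace $\tilde v_r$ by $w_r$, integrate by parts, and let $r\to0$. This gives
$$\Big|\int u^\sigma\,e_0\cdot\nabla_x\chi\Big|\le CC''K^{-1}\|\chi\|_\infty+C''K^{-2}\|\nabla_x\chi\|_\infty.$$
Letting $K\to\infty$, we find $e_0\cdot\nabla_xu^\sigma=0$ on $Q_1$. This is impossible, because $u^\sigma(t,\cdot)$ is real analytic on $\mathbb R^d$, positive, and tends to zero at infinity. ∎

## 5. Time reversal and weak Dirichlet processes

### 5.1. The forward and backward Brownian motions

**Proposition 5.1.** *Let $X$ be Markov and locally Gaussian on $D$ with covariance $c$. There are a continuous $\mathbb F^X$-martingale $W$ and a continuous backward martingale $\overleftarrow W$, both $\mathbb R^d$-valued and with absolutely continuous bracket of density $1_DI$, such that*
$$1_D\,X_{t,h}\approx1_D\,c_t^{1/2}W_{t,h}\approx1_D\,c_t^{1/2}\overleftarrow W_{t,h}.\tag{5.1}$$

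*Proof.* We construct $\overleftarrow W$, using $Y=\hat X$. The same argument with $Y=X$ gives $W$. Everything is written in the original time, which does not affect (4.8).

*Step 1: increments of the basic martingales.* Take the functions $v_i$ of Proposition 4.6, with data $(s_i,f_i)$. Let $N^i$ be the bounded backward martingale closed by $f_i(X_{T-s_i})$. It is constant on $[0,T-s_i)$, where $\nabla v_i=0$. For a.e. $t>T-s_i$ we have $N^i_t=v_i(t,X_t)$ almost surely.

Let $z=(t,x)\in D$ be a point at which (3.1) and (4.8) hold. Then
$$\frac1\varepsilon\int_0^\varepsilon dh\int P_{t,t+h}(x,dy)\;1\wedge\frac{|v_i(t+h,y)-v_i(z)-\nabla v_i(z)\cdot(y-x)|}{\sqrt\varepsilon}\longrightarrow0.$$
Indeed, replacing the kernel by $\gamma_{x,hc(z)}$ costs at most $e_\varepsilon(z)$, and the Gaussian expression tends to zero by (4.8). By dominated convergence, $1_DN^i_{t,h}\approx1_D(\nabla v_i)_t\cdot X_{t,h}$.

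The singular part of the bracket of $(N^i)^c$ is carried by a predictable set whose sections are Lebesgue null. Let $L^i$ be the integral of the indicator of its complement against $(N^i)^c$. Then $L^i$ is a continuous backward martingale with absolutely continuous bracket. By Lemma 2.4(a) and (b),
$$1_D\,L^i_{t,h}\approx1_D\,(\nabla v_i)_t\cdot X_{t,h}.\tag{5.2}$$

*Step 2: identification of the brackets.* Choose $d$ indices. Let $L$ be the corresponding vector of martingales, $\alpha$ its bracket density, and $J$ the matrix whose rows are the corresponding gradients. We claim that $\alpha_t=J_tc_tJ_t^\top$ a.e. on $D$.

For $\lambda\in\mathbb Q^d$, put
$$\zeta_\varepsilon=1_D\,\frac1\varepsilon\int_0^\varepsilon\exp\big(i\lambda\cdot J_tX_{t,h}/\sqrt h\big)\,dh.$$
By (5.2) and Lemma 2.4(d), for a.e. $t$, $\zeta_\varepsilon$ converges weakly in $L^2$ to $1_D\exp(-\frac12\lambda^\top\alpha_t\lambda)$. By (3.1) and the Markov property,
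$$\mathbb E[\zeta_\varepsilon\mid\mathcal F^X_t]\to1_D\exp(-\tfrac12\lambda^\top J_tc_tJ_t^\top\lambda).$$
Since $\zeta_\varepsilon$ is bounded and $\mathcal F^X_{t+\varepsilon}$-measurable, right continuity of the filtration shows that $\zeta_\varepsilon-\mathbb E[\zeta_\varepsilon\mid\mathcal F^X_t]\to0$ weakly. The two limits therefore agree, which proves the claim.

*Step 3: inversion.* By Proposition 4.6, almost all of $D$ splits into disjoint Borel sets $D_k$, $k\ge1$, with the following property. For some choice of $d$ indices, giving $L^{(k)}$ and $J^{(k)}$, the matrix $J^{(k)}$ is invertible on $D_k$ and
$$H^{(k)}=1_{D_k}\,c^{-1/2}(J^{(k)})^{-1}$$
is bounded. By Step 2, the backward martingale $H^{(k)}\cdot L^{(k)}$ has bracket density $1_{D_k}I$. These martingales are orthogonal. Their sum $\overleftarrow W$ converges in $L^2$ and has bracket density $1_DI$. On $D_k$, Lemma 2.4(a), (c) and (5.2) give
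$$\overleftarrow W_{t,h}\approx H^{(k)}_tL^{(k)}_{t,h}\approx c_t^{-1/2}X_{t,h}.$$
This proves (5.1). ∎

### 5.2. The decomposition of the reversed process

Let $\mu^{\hat X}$ be the jump measure of $\hat X$, and let $\nu^{\hat X}$ be its $\mathbb F^{\hat X}$-compensator.

**Theorem 5.2.** *Let $X$ be a Markov Itô semimartingale in $\mathbb R^d$. Suppose that, for a.e. $(\omega,t)$, the matrix $c_t$ is invertible or zero. Then there is a unique continuous $\mathbb F^{\hat X}$-local martingale $\hat M$ with $\hat M_0=0$ such that*
$$\hat A:=\hat X-\hat X_0-\hat M\in\mathcal Z.$$
*Moreover, the following hold.*

(i) *$[\hat M,\hat M]_t=\int_{T-t}^Tc_s\,ds$, and $X^c_{T-t}-X^c_T-\hat M_t$ has zero quadratic variation.*

(ii) *$\hat X$ is a weak Dirichlet process of finite quadratic variation. If $X$ is continuous, $\hat X$ is a Dirichlet process.*

(iii) *If $c_t$ is invertible a.e., there is an $\mathbb F^{\hat X}$-Brownian motion $\hat W$ such that $\hat M_t=\int_0^tc^{1/2}(T-s,\hat X_s)\,d\hat W_s$.*

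(iv) *There is a predictable process $\hat B\in\mathcal Z$ such that*
$$\hat X=\hat X_0+\hat M+\hat B+x1_{\{|x|\le1\}}*(\mu^{\hat X}-\nu^{\hat X})+x1_{\{|x|>1\}}*\mu^{\hat X}.$$
*In particular, $\hat X$ is special weak Dirichlet if its jumps are bounded.*

*Proof.* By Proposition 3.3, Proposition 5.1 applies with $D=\{\det c>0\}$. Since $c=0$ a.e. outside $D$, the backward local martingale $\overleftarrow M=c^{1/2}\cdot\overleftarrow W$ has bracket density $c$. Put
$$R=X^c-\overleftarrow M,\qquad R^n=1_{\{|c|\le n\}}\cdot X^c-\big(1_{\{|c|\le n\}}c^{1/2}\big)\cdot\overleftarrow W.$$
By Lemma 2.4(c),
$$R^n_{t,h}\approx1_{\{|c_t|\le n\}}\big(X^c_{t,h}-c_t^{1/2}\overleftarrow W_{t,h}\big).$$
On $D$ the right side is $\approx0$, by (5.1) and Lemma 2.4(b). Outside $D$ it is $\approx0$ by Lemma 2.4(a). The Burkholder–Davis–Gundy inequality, applied to each term of $R^n$ in its own filtration, gives $\mathbb E|R^n_t-R^n_s|^4\le C_n|t-s|^2$. By Lemma 2.3, $R^n\in\mathcal Z$.

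The process $R-R^n$ is the difference of a forward and a backward continuous local martingale. For each of the two, $S_\varepsilon$ and $S_\pi$ converge in probability to $\int_0^T\operatorname{tr}c_t\,1_{\{|c_t|>n\}}dt$. This tends to zero a.s. as $n\to\infty$. By Minkowski's inequality, $R\in\mathcal Z$.

Lemma 2.2(i) now gives $X-\overleftarrow M=R+(X-X^c)\in\mathcal Z$. Put $\hat M_t=\overleftarrow M_{T-t}-\overleftarrow M_T$. Reversing time, we obtain $\hat A\in\mathcal Z$ and (i). Uniqueness holds because a continuous local martingale in $\mathcal Z$ is constant.

Statement (ii) follows from Lemma 2.2(ii) and bilinearity. For (iii), take $\hat W_t=\overleftarrow W_{T-t}-\overleftarrow W_T$ and apply Lévy's theorem.

For (iv), the process $|x|^21_{\{|x|\le1\}}*\mu^{\hat X}$ is finite and has bounded jumps, so it is locally integrable. The compensated integral therefore exists, as in [5, Corollary 4.6]. Define $\hat B$ by the stated identity. It belongs to $\mathcal Z$ by Lemma 2.2(i). Its jump process $\int_{|x|\le1}x\,\nu^{\hat X}(\{t\},dx)$ is predictable, hence so is $\hat B$. If the jumps are bounded, the last term can be compensated as well. ∎

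**Remark 5.3.** For $d=1$ the hypothesis on $c$ is automatic. The chain rule [5, Theorem 5.15] thus applies to the reversal of every real Markov Itô semimartingale. In particular, $F(t,\hat X_t)$ is a weak Dirichlet process for every $F$ of class $C^{0,1}$.

### 5.3. An intrinsic criterion and the backward drift

**Theorem 5.4.** *Let $X$ be a continuous Markov process with $\mathbb E|X_t-X_s|^4\le C|t-s|^2$. Suppose that it is locally Gaussian, with covariance $c$, on a set of full $\mu$-measure. Then there are an $\mathbb F^X$-Brownian motion $W$ and an $\mathbb F^{\hat X}$-Brownian motion $\hat W$ such that*
$$X_t=X_0+\int_0^tc^{1/2}(s,X_s)\,dW_s+A_t,$$
$$\hat X_t=\hat X_0+\int_0^tc^{1/2}(T-s,\hat X_s)\,d\hat W_s+\hat A_t,$$
*where $S_\varepsilon$ and $S_\pi$ of both $A$ and $\hat A$ tend to zero in $L^1$. In particular, $X$ and $\hat X$ are Dirichlet processes.*

*Proof.* Apply (3.1) to the bounded function $y\mapsto(|y-x|^4/h^2)\wedge n$, and let $n\to\infty$. This gives $\mathbb E(\operatorname{tr}c_t)^2\le C$ for a.e. $t$. Take $W$ and $\overleftarrow W$ from Proposition 5.1. By the Burkholder–Davis–Gundy and Jensen inequalities, $X-c^{1/2}\cdot W$ and $X-c^{1/2}\cdot\overleftarrow W$ satisfy the moment bound of Lemma 2.3. Their increments are $\approx0$ by (5.1) and Lemma 2.4(c). Lemma 2.3 and Lévy's theorem conclude the proof. ∎

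**Corollary 5.5.** *Let $X$ be a Markov weak solution of $dX=b(t,X)dt+\sigma(t,X)dB$, with any initial law. Assume that $b$ and $\sigma$ are bounded and Borel, and that $a=\sigma\sigma^\top$ is invertible. Put*
$$\hat b_\varepsilon(t,x)=\varepsilon^{-1}\,\mathbb E\big[X_{(t-\varepsilon)\vee0}-X_t\mid X_t=x\big].$$
*Then, for every $t$, with the limit taken in $L^2$,*
$$\hat X_t=\hat X_0+\int_0^ta^{1/2}(T-s,\hat X_s)\,d\hat W_s+\lim_{\varepsilon\to0}\int_0^t\hat b_\varepsilon(T-s,\hat X_s)\,ds.$$
*Moreover, $\hat b_\varepsilon p\to-bp+\operatorname{div}(ap)$ as distributions on $(0,T)\times\mathbb R^d$.*

*Proof.* Theorem 5.4 applies, by Proposition 3.3. By the Markov property, for a.e. $s$,
$$\varepsilon\,\hat b_\varepsilon(T-s,\hat X_s)=\mathbb E[\hat A_{s,\varepsilon}\mid\mathcal F^{\hat X}_s].$$
The variables $\zeta_s=\hat A_{s,\varepsilon}-\mathbb E[\hat A_{s,\varepsilon}\mid\mathcal F^{\hat X}_s]$ are orthogonal at distance at least $\varepsilon$. Hence
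$$\mathbb E\Big|\frac1\varepsilon\int_0^t\zeta_s\,ds\Big|^2\le\frac2\varepsilon\int_0^T\mathbb E|\zeta_s|^2ds\le2\,\mathbb ES_\varepsilon(\hat A)\to0.$$
Also $\varepsilon^{-1}\int_0^t\hat A_{s,\varepsilon}\,ds\to\hat A_t$ in $L^2$. This proves the first assertion.

For a test function $\phi$, Itô's formula on $[t-\varepsilon,t]$ gives
$$\mathbb E[\phi(t,X_t)(X_t-X_{t-\varepsilon})]=\mathbb E\int_{t-\varepsilon}^t(\phi b+a\nabla\phi)(u,X_u)\,du+O(\varepsilon^{3/2}).$$
Divide by $-\varepsilon$ and integrate in $t$ to obtain the second. ∎

### 5.4. The role of the assumptions

In these examples $B$ and $B'$ are independent real Brownian motions started at zero.

**Example 5.6 (the reversal need not be a semimartingale).** Let $\theta(x)=\sum_n2^{-n}\cos(2^nx)$. This function is Hölder of every order less than one and nowhere differentiable. Let $X_0$ be independent of $(B,B')$, with standard Gaussian density $\rho$ on $\mathbb R^2$. Put
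$$X^1=X^1_0+B,\qquad X^2=X^2_0+\int_0^\cdot\theta(X^1)\,dB+B'.$$
This is a uniformly elliptic Markov diffusion with no drift.

For fixed $(B,B')$, the map $X_0\mapsto X_T$ preserves Lebesgue measure. So under the equivalent probability with density $\rho(X_T)/\rho(X_0)$, the processes $\beta_t=B_{T-t}-B_T$ and $\beta'_t=B'_{T-t}-B'_T$ form a planar Brownian motion independent of $X_T$. Let $\Theta'=\theta$. Then $\hat X^1=\hat X^1_0+\beta$ and
$$\hat X^2_t-\hat X^2_0=\beta'_t-\int_0^t\theta(\hat X^1)\,d\beta+2\big(\Theta(\hat X^1_t)-\Theta(\hat X^1_0)\big).$$
For smooth $\theta$ this follows by subtracting the forward and backward Itô formulae for $\Theta$. The general case follows by uniform approximation.

These formulae show that $\mathbb F^{\hat X}$ is generated by $X_T$, $\beta$ and $\beta'$. If $\hat X$ were a semimartingale, so would be $\Theta(\hat X^1)$. A function of linear Brownian motion is a semimartingale only if it is a difference of convex functions [8], and $\Theta$ is not.

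The last two examples encode the past in a real number, an idea used by Walsh [34].

**Example 5.7 (the Markov property is needed).** Let $\kappa:C[0,T]\to[0,1]$ be a Borel injection. Put $H_t=1+\kappa(B_{\cdot\wedge t})$ and $X=\int H\,dB$, so that $1\le c_t\le4$. The bracket of $X$ near time $T$ determines $H_t$ for times $t$ arbitrarily close to $T$, and hence all of $B$. Thus $\mathcal F^{\hat X}_0$ already contains the whole path, and every backward local martingale is constant. Since $[\hat X,\hat X]_t\ge t$, the conclusion of Theorem 5.2 fails.

**Example 5.8 (nondegeneracy is needed).** Let $\tau_k$ be independent standard exponential times, independent of $B$. Let $I_k$ be disjoint infinite sets of positive integers. Let $\kappa_k$ be a Borel injection of $\mathbb R^2$ into the set of nonzero sums $\sum_{n\in I_k}\epsilon_n3^{-n}$ with $\epsilon_n\in\{0,1\}$. Put
$$Z_t=\sum_k\kappa_k(\tau_k,B_{\tau_k})\,1_{\{\tau_k\le t\}},\qquad X=(B,Z).$$
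Then $X$ is an Itô semimartingale with $c=\operatorname{diag}(1,0)$. The ternary digits of $Z_t$ determine all pairs $(\tau_k,B_{\tau_k})$ with $\tau_k\le t$. As the $\tau_k$ are dense, $X_t$ determines the path on $[0,t]$. So $X$ is Markov, and again every backward local martingale is constant. Since $[\hat X^1,\hat X^1]_t=t$, the conclusion of Theorem 5.2 fails.

## Appendix. Increments of local martingales

*Proof of Lemma 2.4.* In the martingale's own time, the increment $L_{t,h}$ is taken over an interval $[u,u']$ of length $h$, one of whose endpoints is fixed. Write $[L]_{t,h}$ for the increment of the bracket over this interval.

(a) Stopping when this increment reaches $\delta h$ gives
$$\mathbb P\big(|L_{t,h}|>\eta\sqrt h,\ [L]_{t,h}\le\delta h\big)\le\delta/\eta^2.$$
For a.e. $t$ we have $[L]_{t,h}/h\to\alpha_t$ almost surely. For such $t$,
$$\limsup_{h\to0}\mathbb P\big(|L_{t,h}|>\eta\sqrt h,\ \alpha_t<\delta\big)\le\delta/\eta^2.\tag{A.1}$$
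Letting $\delta\to0$ proves (a).

(b) By localization, we may assume that $V$ is a finite variation process plus a square integrable purely discontinuous martingale. Then $V=V^n+J^n$, where $V^n$ has finite variation and $J^n$ is a martingale with $\mathbb E[J^n,J^n]_T\to0$. For a.e. $t$, each $V^n$ is a.s. differentiable at $t$. Also $h^{-1}\mathbb E|J^n_{t,h}|^2$ has a limit $\varphi_n(t)$, with $\int\varphi_n\le\mathbb E[J^n,J^n]_T$. By Fatou's lemma, $\liminf_n\varphi_n=0$ a.e. This proves (b).

(c) Work on the event $\{|H_t|\le n,\ \alpha_t<n\}$. Choose $q\in\delta\mathbb Z\cap[-n,n]$ with $|H_t-q|\le\delta$, and write
$$(H\cdot L)_{t,h}-H_tL_{t,h}=(H\cdot L-qL)_{t,h}+(q-H_t)L_{t,h}.$$
For each fixed $q$, the bracket density of $H\cdot L-qL$ is $(H_t-q)^2\alpha_t$. Apply (A.1) to each of these at most $2n/\delta+1$ martingales, and to $L$. The upper limit of the probability that the left side exceeds $2\eta\sqrt h$ in absolute value is at most $(2n/\delta+2)\,n\delta^2/\eta^2$. Let $\delta\to0$ through the rationals, and then $n\to\infty$.

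(d) By (A.1), replacing $L$ with $1_{\{\alpha\le n\}}\cdot L$ does not change the limit on $\{\alpha_t\le n\}$. So we may assume that $\alpha$ is bounded. Let $(\mathcal G_u)$ be the filtration of $L$, and put
$$\mathcal E_h=\exp\big(iL_{t,h}/\sqrt h+[L]_{t,h}/(2h)\big).$$
This variable is bounded uniformly in $h$ and is $\mathcal G_{u'}$-measurable, with $\mathbb E[\mathcal E_h\mid\mathcal G_u]=1$. For $\xi\in L^2$,
$$\mathbb E[\xi(\mathcal E_h-1)]=\mathbb E\big[(\mathbb E[\xi\mid\mathcal G_{u'}]-\mathbb E[\xi\mid\mathcal G_u])(\mathcal E_h-1)\big].$$
This tends to zero whenever the filtration is continuous at the fixed endpoint. Since $[L]_{t,h}/h\to\alpha_t$, (d) follows. ∎
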